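\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{\textbf{A Short Proof of the Dynamical Phase Transition\\
in a Vlasov-Boltzmann Binary Mixture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Esposito, Guo and Marra studied a binary gas on the line, with hard
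sphere collisions and a repulsion between unlike particles. They proved that at
low temperature the front joining the segregated phases is stable and the mixed
phase is unstable. We give simpler proofs of both results. Pointwise stability
takes a single integration along the characteristics, because the gain term
seen by a particle is controlled by a flux across its trajectory. The growth
rate of the mixed phase solves one real equation, and the escape time follows
from the quadratic free energy, without semigroup bounds. We also correct an
auxiliary gradient estimate in the original statement.
\end{abstract}

\section{Introduction and Main Results.}

A gas made of two species which repel each other stays mixed at high
temperature and separates at low temperature. The equilibrium theory reads this
off the free energy: the mixed state ceases to be a minimizer and segregated
states take its place. It is another matter to show that the dynamics agrees.
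Esposito, Guo and Marra \cite{EGM} did so for a kinetic model due to Bastea and
Lebowitz \cite{BL}. Our purpose is to obtain their results by simpler means.

The unknowns are two densities $f_i(t,x,\xi)\ge0$, where $x\in\R$,
$\xi=(v,\zeta)\in\R\times\R^2$, and the index $i=1,2$ is taken modulo $2$. They
solve
\begin{equation}\label{main}
D_if_i=Q(f_i,f_1+f_2),\qquad D_i=\pt_t+v\pt_x+F_i\pt_v,\qquad
F_i=-U'*\int f_{i+1}\,d\xi .
\end{equation}
The potential $U\ge0$ is smooth, even, supported in $[-1,1]$, and has integral
one. The collision operator is
\[
Q(a,b)(\xi)=\int_{\R^3\times\mathbb S^2}|(\xi-\xi')\cdot\omega|
\{a(\xi_*)b(\xi_*')-a(\xi)b(\xi')\}\,d\xi'd\omega ,
\]
with $\xi_*=\xi-\omega[\omega\cdot(\xi-\xi')]$ and $\xi_*'=\xi+\xi'-\xi_*$.

Let $\mu=(\beta/2\pi)^{3/2}e^{-\beta|\xi|^2/2}$. The pair $M_i=\rho_i(x)\mu$ is
stationary if
\begin{equation}\label{stat}
\log\rho_i+\beta U*\rho_{i+1}=C_0,\qquad i=1,2,
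\end{equation}
for some constant $C_0$. The choice $\rho_1=\rho_2=1$ gives the mixed phase
$M_{\rm hom}$. When $\beta>1$ there are also the pure phases
$(\rho_1,\rho_2)=(\rho^\pm,\rho^\mp)$, where $\rho^+>\rho^->0$,
$\rho^++\rho^-=2$ and $\log(\rho^+/\rho^-)=\beta(\rho^+-\rho^-)$. Since the
logarithmic mean exceeds the geometric mean,
\begin{equation}\label{mean}
\beta\sqrt{\rho^+\rho^-}<1 .
\end{equation}
The pure phases are joined by a front, constructed in \cite{CCELM} as the
minimizer of the excess free energy. We need only the following properties of it
(see also \cite[Theorem 1.1]{EGM}).

\begin{theorem}[\cite{CCELM}]\label{front}
For $\beta>1$, (\ref{stat}) has a smooth solution $\bar\rho$ such that
$\bar\rho_2(x)=\bar\rho_1(-x)$, $\bar\rho_1$ is non decreasing, and
$\bar\rho_1(x)-\rho^\pm$ and $\bar\rho_1'(x)$ tend to zero exponentially as
$x\to\pm\infty$.
\end{theorem}

We write $M_{\bar\rho}=(\bar\rho_1\mu,\bar\rho_2\mu)$. Given one of these
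equilibria $M$, set $f_i=M_i+\sqrt{M_i}\,g_i$ and
\[
u_i=\int(f_i-M_i)\,d\xi,\quad E_i=-U'*u_{i+1},\quad
\varrho=\rho_1+\rho_2,\quad G=\sqrt{\rho_1}\,g_1+\sqrt{\rho_2}\,g_2 .
\]
Split $\Gamma(a,b)=\mu^{-1/2}Q(\sm a,\sm b)$ into its gain and loss parts,
\[
\Gamma(a,b)=\Gamma^+(a,b)-a\,\nu[b],\qquad
\nu[b](\xi)=2\pi\int|\xi-\xi'|\sqrt{\mu(\xi')}\,b(\xi')\,d\xi' .
\]
The collision frequency $\nu=\nu[\sm]$ is Lipschitz and comparable to
$\jx=(1+|\xi|^2)^{1/2}$. By (\ref{stat}), $D_iM_i=-\beta vE_iM_i$. Hence
(\ref{main}) is equivalent to
\begin{equation}\label{pert}
(D_i+\sigma_i)g_i=S_i,
\end{equation}
where
\[
\sigma_i=\varrho\nu+\nu[G]-\tfrac\beta2vE_i,\qquad
S_i=\Gamma^+(g_i,\varrho\sm+G)+\sqrt{\rho_i}\,\Gamma(\sm,G)+\beta vE_i\sqrt{M_i}.
\]
The translations of the front are excluded by the symmetry
\begin{equation}\label{symm}
g_1(x,v,\zeta)=g_2(-x,-v,\zeta).
\end{equation}
The entropy-energy functional is
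\begin{equation}\label{H}
\cH(g)=\sum_i\iint\eta_i\,dxd\xi+\beta\int u_1\,U*u_2\,dx,\qquad
\eta_i=f_i\log\frac{f_i}{M_i}-f_i+M_i\ge0,
\end{equation}
with the value $+\infty$ if the first term diverges. By (\ref{stat}), this is
the combination of entropy, energy and masses used in \cite{EGM}, with its
linear terms cancelled.

Throughout, $w=(\Sigma+|\xi|^2)^\gamma$ with $\gamma>3/2$, and
$\nabla=(\pt_x,\pt_v)$. A \emph{solution} on $[0,T]$ is a pair $f_i\ge0$, with
$wg$ bounded, which satisfies (\ref{main}) in the sense of distributions or,
equivalently, along almost every characteristic. We call it \emph{regular} if
$\|\nabla g(t)\|_\ul$ is bounded, where
$\|\phi\|_\ul=\sup_y\|\phi\|_{L^2((y,y+1)\times\R^3)}$.

\begin{theorem}[Stability]\label{stab}
Let $\beta>1$ and $M=M_{\bar\rho}$. There are positive constants
$\Sigma,\delta,C$ with the following property. If $f(0)\ge0$, $g(0)$ satisfies
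(\ref{symm}), $\|\nabla g(0)\|_{L^2}<\infty$ and
\begin{equation}\label{small}
\|wg(0)\|_\infty+\sqrt{\cH(g(0))}<\delta,
\end{equation}
then there is a unique global solution, and for all $t\ge0$
\begin{align}
\|wg(t)\|_\infty&\le C\big\{\|wg(0)\|_\infty+\sqrt{\cH(g(0))}\big\},\label{linf}\\
\|\nabla g(t)\|_{L^2}&\le Ce^{Ct}\big\{\|\nabla g(0)\|_{L^2}+\|g(0)\|_{L^2}\big\}.
\label{h1}
\end{align}
If $g(0)\in L^2$, there is also a constant $C'$, depending on the datum, such that
\begin{equation}\label{h1b}
\|\nabla g(t)\|_{L^2}\le e^{C't}\|\nabla g(0)\|_{L^2}.
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.1}: {\it The gradient estimate is stated in
\cite[Theorem 1.2]{EGM} as (\ref{h1b}) with $C'$ independent of the datum. In
that form it is false, as we show at the end of Section 4. The differential
inequalities from which it is derived there contain $\|g\|_{L^2}$, and
(\ref{h1}) keeps this term. Existence, uniqueness and (\ref{linf}) do not
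require $g(0)\in L^2$.}

\begin{theorem}\label{stabhom}
Theorem \ref{stab} holds without the assumption (\ref{symm}) for $M_{\rm hom}$
when $\beta<1$, and for the two pure phases when $\beta>1$.
\end{theorem}

As in \cite{EGM}, we first bound an integral norm of $f-M$ by $\cH$ and then pass
to a pointwise bound. The difficulty lies in the second step, because the force
exerted by the front is not small. In \cite{EGM} the Duhamel formula is inserted
into itself, following Vidav \cite{V} and Guo \cite{G}, and a velocity integral
is turned into a space integral. The Jacobian $\pt X/\pt v$ of this change of
variables can vanish, so its zero set has to be studied and covered. Kim
\cite{K} extended that method to higher dimension, and the mixture on a periodic
interval is treated in \cite{EGMint}.

We use the Duhamel formula once and never differentiate a trajectory in this
step. In one dimension a trajectory divides space-time in two. The particles
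which collide with a given one must cross its path, and their flux can be
computed by an integration by parts. This principle is not new: it underlies the
interaction estimates of Tartar \cite{T}, Bony \cite{B} and Cercignani \cite{C}.
The closest work is that of Zhu \cite{Zhu}, on large solutions of the one species
equation without forces. He bounds the gain term by a part absorbed by the loss
term plus a flux across a straight characteristic, and obtains pointwise bounds
which grow exponentially in time \cite[Lemmas 2.2, 4.1 and 4.2]{Zhu}. We apply the
same scheme to $g^2$, along curved paths and with a damping factor in time. The
resulting bound is uniform in time and linear in the size of the perturbation
(Lemmas \ref{flux} and \ref{bound}). The only information it needs on the path is
a bound on the acceleration.

We turn to the mixed phase below the critical temperature. In the next statement
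the $L^2$ norms are taken over one period.

\begin{theorem}[Instability]\label{inst}
Let $\beta>1$ and $M=M_{\rm hom}$. There are positive constants $k_0,\theta,C,c$
and, for every small $\delta>0$, a $2\pi/k_0$-periodic datum $f^\delta(0)\ge0$
satisfying (\ref{symm}) and
\[
\|\nabla g^\delta(0)\|_{L^2}+\|wg^\delta(0)\|_\infty\le C\delta,
\]
whose solution exists up to $T^\delta=\lambda^{-1}\log(\theta/\delta)$ and obeys
\[
\sup_{t\le T^\delta}\|wg^\delta(t)\|_\infty\ge
c\sup_{t\le T^\delta}\|g^\delta(t)\|_{L^2}\ge c\theta .
\]
Here $\lambda>0$ is the eigenvalue of largest real part of the linearized
periodic problem.
\end{theorem}

\noindent{\bf Remark 1.2}: {\it The proof shows that all the unstable eigenvalues
are real. The data are explicit: they are Maxwellians with a sinusoidal density.}
\medskip

In \cite{EGM} a growing mode is found without collisions, perturbed, and then
continued in the collision strength by a contradiction argument. The nonlinear
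step follows Guo and Strauss \cite{GS}. It requires a semigroup estimate,
regularity and truncation of the eigenfunction, and a bootstrap for the
derivatives. For Fokker-Planck collisions, Zhang \cite{Z} constructs the mode by an
expansion at small wave number and then takes the same nonlinear route.

Here the dispersion relation is solved directly, collisions included, by the
intermediate value theorem. The device of comparing the limits of
$\lambda(\lambda+B)^{-1}$ at $0$ and at $\infty$ comes from the work of Lin and
Guo on collisionless models \cite{L,GL}. We then observe that the quadratic free
energy is positive up to finitely many amplitudes, as in the stability theory of
Hamiltonian systems \cite{GSS,LZ}. Each amplitude obeys a scalar differential
inequality, and Lemma \ref{bound} closes the estimate.

No lemma of \cite{EGM} is used. Apart from Theorem \ref{front} and elementary
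functional analysis, we quote only the classical symmetries of the collision
integral: the $H$-theorem, and the sign and null space of the linearized
operators \cite{CIP}.

Section 2 contains the integral estimate and Section 3 the flux estimate. In
Section 4 we combine them and prove Theorems \ref{stab} and \ref{stabhom}. The
dispersion relation is solved in Section 5, and Theorem \ref{inst} is proved in
Section 6. The constants $C,c>0$ never depend on time or on the solution. For a
solution on $[0,T]$ we write
\[
m=m(T)=\sup_{t\le T}\|wg(t)\|_\infty .
\]

\section{Coercivity of the Entropy-Energy.}

We say that we are in a \emph{stable case} if either $M=M_{\bar\rho}$ and $g$
satisfies (\ref{symm}), or $\rho_1,\rho_2$ are constants with
$\beta\sqrt{\rho_1\rho_2}<1$. By (\ref{mean}), this covers Theorems \ref{stab} and
\ref{stabhom}. The next lemma is known \cite{EGMfp}. We include a proof, by the
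usual argument for nonlocal fronts (compare \cite{DOPT}).

\begin{lemma}\label{gap}
In a stable case, if $u\in L^2$,
\[
\mathcal A(u):=\sum_i\int\frac{u_i^2}{2\rho_i}\,dx+\beta\int u_1\,U*u_2\,dx\ge
c\|u\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For constant densities this follows from Young's inequality. For the front we have
$u_2(x)=u_1(-x)$. With $\rho=\bar\rho_1$ and $u_1=\sqrt\rho\,z$, this gives
$\mathcal A=(z,(1+T)z)$, where $T$ has kernel
$\beta U(x+y)\sqrt{\rho(x)\rho(y)}$. By Theorem \ref{front}, $T$ is a
Hilbert-Schmidt perturbation of the operator with kernel
$\beta\sqrt{\rho^+\rho^-}\,U(x+y)$, whose norm is less than $1$ by (\ref{mean}).
By Weyl's theorem the essential spectrum of $1+T$ lies in $(0,\infty)$. So it is
enough to show that $\mathcal A(u)>0$ for $u\ne0$.

Let $p=\rho'\ge0$, and let $I$ be an open interval on which $U>0$. Differentiating
(\ref{stat}),
\[
p(x)=\beta\rho(x)\int U(x+y)p(y)\,dy .
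\]
If $p(x)=0$, then $p$ vanishes on $I-x$, and therefore on the neighborhood $x+I-I$
of $x$. The zero set of $p$ is thus open and closed, so $p>0$ everywhere. With
$a=u_1/p$, the equation for $p$ yields
\[
\mathcal A(u)=\frac\beta2\iint U(x+y)p(x)p(y)\{a(x)+a(y)\}^2dxdy .
\]
If this vanishes, then for almost every $x$ we have $a=-a(x)$ a.e.\ on $I-x$.
Hence $a$ is constant, and the constant is zero.
\end{proof}

\begin{lemma}\label{entropy}
Consider a solution in a stable case, with $m$ sufficiently small and
$\cH(g(0))<\infty$. Then $n_i=\int|f_i-M_i|\,d\xi$ satisfies
\[
c\|n(t)\|_{L^2}^2\le\cH(g(t))\le\cH(g(0)).
\]
\end{lemma}

\begin{proof}
Taylor's formula and $\log s\le s-1$ give
\begin{equation}\label{eta}
\frac{(f_i-M_i)^2}{2\max(f_i,M_i)}\le\eta_i\le g_i^2 .
\end{equation}
By the Cauchy-Schwarz inequality, $n_i^2\le2(\rho_i+n_i)\int\eta_i\,d\xi$. Since
$|u_i|\le n_i\le Cm$, Lemma \ref{gap} implies, whenever $\cH(g)$ is finite,
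\[
\cH(g)\ge\mathcal A(u)+\sum_i\int\frac{n_i^2-u_i^2}{2\rho_i}\,dx-Cm\|n\|_{L^2}^2
\ge c\|n\|_{L^2}^2 .
\]

To see that $\cH$ does not increase, set $\mathsf s=\sum_i\int\eta_i\,d\xi$,
$\mathsf q=\sum_i\int v\eta_i\,d\xi$ and $j_i=\int v(f_i-M_i)\,d\xi$. We have
$D_i\eta_i=Q(f_i,f_1+f_2)\log(f_i/M_i)+\beta vE_i(f_i-M_i)$. Conservation of mass
and the $H$-theorem therefore give
\begin{equation}\label{local}
\pt_tu_i+\pt_xj_i=0,\qquad \pt_t\mathsf s+\pt_x\mathsf q\le\beta\sum_iE_ij_i .
\end{equation}
(To allow for zeros of $f_i$, replace $f_i$ by $f_i+\e M_i$ in $\eta_i$. The usual
symmetrization and $\log s\le s-1$ bound the collision term above by $C\e$, and the
other new terms are $O(\e|\log\e|)$.)

By (\ref{eta}) and Cauchy-Schwarz, $|u_i|+|j_i|+|\mathsf q|\le C\sqrt{\mathsf s}$.
Test the inequality in (\ref{local}) with $e^{-|x|/R}$, $R\ge1$, and let
$Y=\int e^{-|x|/R}\mathsf s\,dx$. The term containing $\mathsf q$ is at most
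$C\sqrt{Y/R}$ and the right side is at most $CY$. Hence $Y$ is bounded on $[0,T]$
uniformly in $R$, so that $u,j\in L^\infty_tL^2_x$. Letting $R\to\infty$,
\[
\int\mathsf s(t)\,dx\le\int\mathsf s(0)\,dx+\beta\sum_i\int_0^t\!\!\int E_ij_i\,dxds .
\]
On the other hand, the first equation in (\ref{local}) gives
\begin{equation}\label{pot}
\frac d{dt}\int u_1\,U*u_2\,dx=-\sum_i\int E_ij_i\,dx .
\end{equation}
The last two relations prove the lemma.
\end{proof}

\section{Flux Across a Characteristic.}

This section concerns transport alone. For a function $\phi(t,x,\xi)$, $t\le T$,
define
\begin{align*}
\cN[\phi]&=\sup_{t\le T,\ y\in\R}\iint e^{-|x-y|}\sm\,|\phi(t,x,\xi)|\,dxd\xi,\\
J[\phi](t,x,v)&=\int(v'-v)^2e^{-(v'-v)^2}\sqrt{\mu(\xi')}\,|\phi(t,x,\xi')|^2d\xi' .
\end{align*}
If $\|\nabla\phi\|_\ul$ is bounded, then $\phi$ has a version which is continuous in
$x$ for almost every $(t,\xi)$. We always use that version.

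\begin{lemma}\label{flux}
Let $D=\pt_t+v\pt_x+F(t,x)\pt_v$ with $|F|\le F_0$. Suppose that
$\|\nabla\phi\|_\ul$ is bounded and $\jx|\phi|+|D\phi|\le m$. Let $X(s)$ be any curve
whose velocity $V=\dot X$ satisfies $|\dot V|\le F_0$. Then, for $\nu_0>0$ and
$t\le T$,
\[
\int_0^te^{-\nu_0(t-s)}J[\phi](s,X(s),V(s))\,ds\le Cm\,\cN[\phi],
\]
where $C$ depends only on $F_0$, $\nu_0$ and $\beta$.
\end{lemma}

\begin{proof}
Put $y=x-X(s)$, $z=v-V(s)$ and
\[
\Phi=\mathrm{sgn}(y)\,e^{-|y|}\,ze^{-z^2}\sm,\qquad I(s)=\iint\Phi\,\phi^2\,dxd\xi .
\]
We have $Dy=z$ and $|Dz|\le2F_0$. With $\boldsymbol\delta$ the Dirac mass, it follows
that
\[
D\Phi=2\boldsymbol\delta(y)\,z^2e^{-z^2}\sm+\Psi,\qquad
|\Phi|+\jx^{-1}|\Psi|\le Ce^{-|y|}\sm .
\]
Integrating by parts on each side of $y=0$, which the regularity of $\phi$ allows, we
get
\[
I'(s)=2J[\phi](s,X(s),V(s))+\iint(\Psi\phi^2+2\Phi\,\phi\,D\phi)\,dxd\xi .
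\]
Both $I$ and the last integral are bounded by $Cm\,\cN[\phi]$. Multiply by
$e^{-\nu_0(t-s)}$, integrate over $[0,t]$, and integrate the left side by parts in $s$.
\end{proof}

\section{Weighted $L^\infty$ Bound and Stability.}

We first fix the constants, for any of the equilibria $M$. Choose $\nu_0>0$ with
$\varrho\nu\ge3\nu_0\jx$, and $F_0$ such that $|F_i|\le F_0$ whenever $|g|\le1$. Since
$|\pt_vw|\le\gamma\Sigma^{-1/2}w$, we can take $\Sigma\ge1$ so large that
$F_0|\pt_vw|\le\nu_0w$. Finally choose $\e_0\in(0,1]$ so small that, for $m\le\e_0$,
Lemma \ref{entropy} applies in the stable cases and
\begin{equation}\label{damp}
2\nu_0\jx\le\sigma_i\le C\jx .
\end{equation}
Then $b_i=\sigma_i-F_i\pt_vw/w\ge\nu_0\jx$, and $(D_i+b_i)(wg_i)=wS_i$. Along almost
every characteristic $(X(s),V(s),\zeta)$ of $D_i$ we obtain
\begin{equation}\label{duh}
|wg_i|(t)\le\|wg(0)\|_\infty+\int_0^te^{-\int_s^tb_i}\,w|S_i|(s)\,ds .
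\end{equation}

One convolution bound covers all the gain terms, linear or not. Let
$\kappa(z)=1/(|z|w(z))$, which belongs to $L^1(\R^3)$.

\begin{lemma}\label{gain}
The form $\Gamma^+$ is symmetric, and
\begin{equation}\label{conv}
|\Gamma^+(a,b)|\le C\|wb\|_\infty\,\kappa*|a| .
\end{equation}
The same bound holds for $\pt_v\Gamma^+(a,b)-\Gamma^+(\pt_va,b)-\Gamma^+(a,\pt_vb)$.
Moreover, if $m\le1$,
\begin{equation}\label{source}
w|S_i|\le C\kappa*(w|g|)+C|E_i| .
\end{equation}
\end{lemma}

\begin{proof}
Set $z=\xi_*-\xi$ and $y=\xi_*'-\xi$, so that $y\perp z$ and $\xi'=\xi+y+z$. In these
variables we have Carleman's representation \cite{Ca},
\[
\Gamma^+(a,b)(\xi)=2\int_{\R^3}\frac{dz}{|z|}\,a(\xi+z)\int_{y\perp z}
\sqrt{\mu(\xi+y+z)}\;b(\xi+y)\,dy .
\]
The measure here is $2\boldsymbol\delta(y\cdot z)\,dydz$, which is symmetric in $y$ and
$z$. Since $w(z)\le Cw(\xi+y)w(\xi+y+z)$, and the integrals of $w\sm$ over planes are
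bounded, the inner integral is at most $C\|wb\|_\infty/w(z)$. This is (\ref{conv}).
When $\pt_v$ falls on $\sm$ the same argument applies.

Conservation of energy gives $w(\xi)\le Cw(\xi+z)+Cw(\xi+y)$, and so
\[
w|\Gamma^+(a,b)|\le C\Gamma^+(w|a|,|b|)+C\Gamma^+(|a|,w|b|).
\]
By (\ref{conv}) and symmetry, $w|\Gamma^+(a,\sm)|\le C\kappa*(w|a|)$ and
$w|\Gamma^+(g_i,G)|\le Cm\,\kappa*(w|g|)$. The remaining collision term in $wS_i$ is a
bounded multiple of $w\sm\,\nu[G]$, whose kernel is at most $C\kappa(\xi-\xi')$.
\end{proof}

The following estimate is the main step. It uses no stability property of $M$.

\begin{lemma}\label{bound}
A regular solution on $[0,T]$ with $m\le\e_0$ satisfies
\[
m\le2\|wg(0)\|_\infty+C\,\cN[g].
\]
\end{lemma}

\begin{proof}
Assume $m>0$. We claim that for every $\e>0$
\begin{equation}\label{split}
\kappa*(w|g|)(t,x,\xi)\le\e\jx m+\frac{C_\e}m\,J[g](t,x,v).
\end{equation}
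This is obvious if $\jx\ge\|\kappa\|_{L^1}/\e$. Otherwise, choose $R$ so that the
integral of $\kappa$ outside $A=\{|z|\le R,\ |z_1|\ge1/R\}$ is at most $\e/2$. For
$\xi'\in\xi+A$, the factor $\kappa(\xi-\xi')w(\xi')$ is bounded above and the weight in
$J$ is bounded below, by positive constants depending on $\e$. These $\xi'$ therefore
contribute at most $C_\e\sqrt{J[g]}\le\e m/2+C_\e J[g]/m$, which proves (\ref{split}).

Insert (\ref{source}) and (\ref{split}) in (\ref{duh}). Since $|E_i|\le C\cN[g]$,
$b_i\ge\nu_0\jx$ and $\int_0^tb_ie^{-\int_s^tb_i}ds\le1$, we find
\[
|wg_i|(t)\le\|wg(0)\|_\infty+C\e m+C\cN[g]
+\frac{C_\e}m\int_0^te^{-\nu_0(t-s)}J[g](s,X(s),V(s))\,ds .
\]
By (\ref{pert}), (\ref{damp}) and (\ref{source}), $\jx|g_j|+|D_jg_j|\le Cm$ for $j=1,2$.
Lemma \ref{flux}, applied to $g_1$ and to $g_2$, bounds the last term by $C_\e\cN[g]$.
Take the supremum and choose $C\e=1/2$.
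\end{proof}

It remains to construct solutions, which is done by the standard iteration.

\begin{lemma}\label{cauchy}
There is $\tau>0$ such that every datum with $f(0)\ge0$, $2\|wg(0)\|_\infty\le\e_0$ and
$\|\nabla g(0)\|_\ul<\infty$ has a regular solution on $[0,\tau]$ with
$m(\tau)\le2\|wg(0)\|_\infty$. A regular solution with $m\le\e_0$ coincides with every
solution having the same datum.
\end{lemma}

\begin{proof}
Take any $g$ with $f\ge0$, $m(\tau)\le2\|wg(0)\|_\infty$ and $\|\nabla g\|_\ul$ bounded.
Compute $D_i,\sigma_i,S_i$ from $g$, and solve $(D_i+\sigma_i)\tilde g_i=S_i$ along the
characteristics, with the given datum. For $\tilde f_i=M_i+\sqrt{M_i}\,\tilde g_i$ this
equation reads
\[
(D_i+\varrho\nu+\nu[G])\tilde f_i=Q_{\rm gain}(f_i,f_1+f_2),
\]
so $\tilde f\ge0$. By (\ref{duh}) and (\ref{source}),
$\|w\tilde g\|_\infty\le\|wg(0)\|_\infty+C\tau m\le2\|wg(0)\|_\infty$ if $C\tau\le1/2$.

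For $0<\alpha\le\nu_0$ let $\|\phi\|_y^2=\iint e^{-\alpha|x-y|}|\phi|^2dxd\xi$. For fixed
$\alpha$, $\sup_y\|\cdot\|_y$ is equivalent to $\|\cdot\|_\ul$. If
$(D_i+\sigma_i)\phi=s$, then (\ref{damp}) gives
\begin{equation}\label{en}
\frac12\frac d{dt}\|\phi\|_y^2+\nu_0\|\jx^{1/2}\phi\|_y^2\le(s,\phi)_y .
\end{equation}
The flow is smooth in $(x,v)$ and preserves measure, so the formula for $\tilde g$ can
be differentiated. For $\pt=\pt_x$ or $\pt_v$,
\[
(D_i+\sigma_i)\pt\tilde g_i=\pt S_i-(\pt\sigma_i)\tilde g_i-[\pt,D_i]\tilde g_i .
\]
The commutator is $\pt_xF_i\,\pt_v$ or $\pt_x$, and $\pt_xF_i$ is bounded. By Lemma
\ref{gain} and Young's inequality,
$\|S\|_y\le C\|g\|_y$ and $\|\nabla S\|_y\le C(\|g\|_y+\|\nabla g\|_y)$; in each
quadratic term the undifferentiated factor is put in $L^\infty$. Next, $\pt_v\sigma_i$
is bounded. Since $\jx/w\in L^2(\R^3)$, we also have
\[
\|(\pt_x\sigma_i-\varrho'\nu)\tilde g_i\|_y\le C(\|g\|_y+\|\pt_xg\|_y).
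\]
For the remaining term $\varrho'\nu\tilde g_i$ we use the damping in (\ref{en}). Thus,
with $C$ independent of $\alpha$ and $y$,
\begin{equation}\label{der}
\frac d{dt}\|\nabla\tilde g\|_y^2\le C\big\{\|\nabla\tilde g\|_y^2+\|\nabla g\|_y^2
+\|\tilde g\|_y^2+\|g\|_y^2+\|\varrho'\jx^{1/2}\tilde g\|_y^2\big\}.
\end{equation}

Now fix $\alpha=\nu_0$ and iterate $g^{n+1}=\widetilde{g^n}$, starting from
$g^0(t)=g(0)$. The last three terms in (\ref{der}) are bounded. By induction,
$\|\nabla g^n(t)\|_y^2+1\le e^{2Ct}(\|\nabla g(0)\|_y^2+1)$.

Let $h$ be a second input, with coefficients $D^h,\sigma^h,S^h,E^h$ and output
$\tilde h$. Then
\[
(D_i^h+\sigma_i)(\tilde g_i-\tilde h_i)=S_i-S_i^h-(E_i-E_i^h)\pt_v\tilde g_i
-(\sigma_i-\sigma_i^h)\tilde h_i .
\]
We have $\|E-E^h\|_\infty\le C\|g-h\|_\ul$. Together with (\ref{conv}), this bounds the
right side in $\|\cdot\|_\ul$ by $C_1\|g-h\|_\ul$, where $C_1$ depends only on bounds for
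$\|\pt_v\tilde g\|_\ul$, $\|wh\|_\infty$ and $\|w\tilde h\|_\infty$. Inequality
(\ref{en}) holds whatever the force in $D_i$, so
\[
\|(\tilde g-\tilde h)(t)\|_\ul\le CC_1\int_0^t\|(g-h)(s)\|_\ul\,ds .
\]
Hence the iterates converge on $[0,\tau]$. The limit inherits their bounds and solves
(\ref{pert}). The same inequality with $\tilde g=g$ and $\tilde h=h$ gives uniqueness.
\end{proof}

By uniqueness, periodicity (for constant $M$) and the symmetry (\ref{symm}) (for
$M_{\bar\rho}$ and $M_{\rm hom}$) are preserved in time.
\medskip

\begin{proof}[Proof of Theorems \ref{stab} and \ref{stabhom}]
Let $d$ be the left side of (\ref{small}). Since $\cN[g]\le C\sup_t\|n(t)\|_{L^2}$,
Lemmas \ref{entropy} and \ref{bound} provide $C_*\ge1$ such that, for a regular solution,
\[
m(T)\le\e_0\quad\Longrightarrow\quad m(T)\le C_*d .
\]
Take $\delta=\e_0/(2C_*)$. If $m(T)\le C_*d$, as is the case for $T=0$, Lemma
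\ref{cauchy} extends the solution to $[0,T+\tau]$ with $m(T+\tau)\le2C_*d\le\e_0$. Then
$m(T+\tau)\le C_*d$. Induction gives a unique global solution and (\ref{linf}).

From (\ref{en}) with $\phi=g_i$ we get
\[
\|g(t)\|_y^2+\int_0^t\|\jx^{1/2}g\|_y^2\,ds\le Ce^{Ct}\|g(0)\|_y^2 .
\]
Use this in (\ref{der}) with $\tilde g=g$, apply Gronwall's lemma and let $\alpha\to0$.
This proves (\ref{h1}). Since $\varrho'\in L^2$, the last term in (\ref{der}) is also at
most $Cm^2\le C$, and therefore
\[
\|\nabla g(t)\|_{L^2}^2\le e^{Ct}\big\{\|\nabla g(0)\|_{L^2}^2
+Ct\,(1+\|g(0)\|_{L^2}^2)\big\}.
\]
If $0\ne g(0)\in L^2$, then $\nabla g(0)\ne0$ and (\ref{h1b}) follows. If $g(0)=0$, then
$g=0$.
\end{proof}

\noindent{\bf Counterexample for Remark 1.1.} Choose smooth radial cutoffs
$\phi_n(x,v)$ of compact support, with $0\le\phi_n\le1$, $\phi_n\to1$ pointwise and
$\|\nabla\phi_n\|_{L^2(\R^2)}\to0$; logarithmic cutoffs will do. Fix a nonzero
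$\varphi\ge0$ in $C_c^\infty(\R^2)$. Let $g^n$ be the solution with datum
$g^n_1=g^n_2=\e_n\phi_n(x,v)\varphi(\zeta)$, where $\e_n\to0$ so fast that the left side
of (\ref{small}) tends to zero. By (\ref{conv}), $\|S\|_\infty\le C\|g\|_\infty$. Hence
$g^n/\e_n$ and $S^n/\e_n$ are bounded for $t\le1$, and a subsequence has weak-$*$ limits
$g^\infty$ and $S^\infty$.

If (\ref{h1b}) held with a fixed $C'$, then $g^\infty$ would be independent of $(x,v)$.
It would solve $(\pt_t+\varrho\nu)g_i^\infty=S_i^\infty$ with datum $\varphi$, so that
\[
|g_i^\infty(t,\zeta)-e^{-t\varrho\nu}\varphi(\zeta)|\le C\min\{t,1/\nu\}.
\]
Letting $|v|\to\infty$ gives $g^\infty=0$ for $t>0$. Letting $t\to0$ then gives
$\varphi=0$, a contradiction.

\section{Linear Instability: Dispersion Relation.}

From now on $\beta>1$, $M=M_{\rm hom}$, and all functions are $2\pi/k_0$-periodic in $x$.
The function $\hat U(k)=\int U(x)\cos kx\,dx$ is analytic, equals $1$ at $k=0$ and
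vanishes at infinity. So $\beta|\hat U|=1$ has finitely many real roots, and we can fix
$k_0>0$ such that
\begin{equation}\label{k0}
\beta\hat U(k_0)>1,\qquad\beta|\hat U(k)|\ne1\quad\text{for }k\in k_0\mathbb Z .
\end{equation}
Any such $k_0$ will do. Equation (\ref{pert}) becomes
\begin{equation}\label{hom}
\pt_tg_i+v\pt_xg_i-2\Gamma(g_i,\sm)-\Gamma(\sm,g_1+g_2)-\beta vE_i\sm
=N_i-\pt_v(E_ig_i),
\end{equation}
with $N_i=\frac\beta2vE_ig_i+\Gamma(g_i,g_1+g_2)$.

For $q,\psi\in L^2(\R^3)$ let $(q,\psi)=\int q\psi\,d\xi$, without complex conjugation,
and let $\|q\|$ be the norm. A \emph{mode} is a pair $\iota=(k,\pm)$ with
$k\in k_0\mathbb Z$. We denote by $q_\iota$ the $k$-th Fourier coefficient of
$(g_1\pm g_2)/\sqrt2$, normalized so that $\|g\|_{L^2}^2=\sum\|q_\iota\|^2$. The
linearized system, which is (\ref{hom}) with zero right side, decouples into
$\pt_tq_\iota=\cG q_\iota$. Here
\[
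\cG q=-B\big(q-\chi(q,\sm)\sm\big),\qquad B=\mathbf ikv-L^\pm,\qquad
\chi=\mp\beta\hat U(k),
\]
\[
L^-q=2\Gamma(q,\sm),\qquad L^+q=2\Gamma(q,\sm)+2\Gamma(\sm,q).
\]
By (\ref{conv}), $L^\pm+2\nu$ is bounded. We recall the classical properties of $L^\pm$
\cite{CIP}. They are real, self-adjoint and non positive on $\{q:\nu q\in L^2\}$, and they
commute with $v\mapsto-v$. Their null spaces contain $\sm$ and consist of polynomials
times $\sm$. In particular $(Bq,\psi)=(q,B\psi)$, and both $B$ and its adjoint are
accretive. Hence $\|(\lambda+B)^{-1}\|\le1/\lambda$ for $\lambda>0$.

The quadratic free energy of the mode is
\[
\cQ_\iota(q)=\|q\|^2-\chi|(q,\sm)|^2 .
\]
Let $\cI$ be the set of modes with $k\ne0$ and $\chi>1$. By (\ref{k0}), $\cI$ is finite
and non empty, and
\begin{equation}\label{good}
\cQ_\iota(q)\ge c\|q\|^2\qquad\text{if }\iota\notin\cI,\ k\ne0 .
\end{equation}

\begin{lemma}\label{mode}
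For each $\iota\in\cI$ there are $\lambda_\iota>0$ and $\psi=\psi_\iota$, with
$\|\psi\|\le1$, $\pt_v\psi\in L^2$ and $(\psi,\sm)=1-1/\chi$, such that
\begin{gather}
\cG(\sm-\psi)=\lambda_\iota(\sm-\psi),\qquad(\cG q,\psi)=\lambda_\iota(q,\psi),
\label{eig}\\
c\|q\|^2\le\cQ_\iota(q)+C|(q,\psi)|^2 .\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda>0$ let $\psi=\lambda(\lambda+B)^{-1}\sm$ and $\phi(\lambda)=(\psi,\sm)$. Then
\begin{equation}\label{psi}
B\psi=\lambda(\sm-\psi),\qquad\|\psi\|\le1 .
\end{equation}
The function $\phi$ is continuous. It is real because $q\mapsto\bar q(-v,\zeta)$ commutes
with $B$. As $\lambda\to\infty$, $\|\psi-\sm\|\le\|B\sm\|/\lambda$, so $\phi\to1$. As
$\lambda\to0$, any weak limit $\psi_0$ of $\psi$ satisfies $B\psi_0=0$. The real part of
$(B\psi_0,\bar\psi_0)=0$ gives $L^\pm\psi_0=0$, whence $kv\psi_0=0$ and $\psi_0=0$. So
$\phi\to0$. We can therefore choose $\lambda=\lambda_\iota$ solving the dispersion relation
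\[
\phi(\lambda)=1-1/\chi .
\]
Then $\chi(\sm-\psi,\sm)=1$, and both identities in (\ref{eig}) follow from (\ref{psi}).

Next, (\ref{psi}) gives $\lambda\|\psi\|^2-(L^\pm\psi,\bar\psi)=\lambda\phi$. If $L^\pm\psi$
were zero, then $\psi/\sm$ would be $\lambda/(\lambda+\mathbf ikv)$, which is not a
polynomial. Hence $\|\psi\|^2<\phi$. Write $\psi=\phi\sm+\psi^\perp$ and $q=r\sm+q^\perp$,
with $\psi^\perp,q^\perp$ orthogonal to $\sm$. We obtain
\[
\|\psi^\perp\|^2<\phi-\phi^2=\frac{\phi^2}{\chi-1},\qquad
\phi r=(q,\psi)-(q^\perp,\psi^\perp).
\]
Thus $(\chi-1)|r|^2\le\vartheta\|q^\perp\|^2+C|(q,\psi)|^2$ for some $\vartheta<1$. Since
$\cQ_\iota(q)=\|q^\perp\|^2-(\chi-1)|r|^2$, (\ref{coer}) follows.

Finally, $[\pt_v,B]$ is bounded on $L^2$, by Lemma \ref{gain} and the boundedness of
$\pt_v\nu$. If $\tau_h$ is the translation by $h$ in $v$, then
\[
(\lambda+B)(\tau_h\psi-\psi)=\lambda(\tau_h\sm-\sm)+[B,\tau_h]\psi
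\]
has norm $O(|h|)$. Hence $\pt_v\psi\in L^2$.
\end{proof}

\begin{theorem}\label{lin}
The eigenvalues with positive real part of the linearized periodic system are exactly the
numbers $\lambda_\iota$, $\iota\in\cI$.
\end{theorem}

\begin{proof}
These numbers are eigenvalues by (\ref{eig}). Conversely, suppose that $\cG q=zq$ in some
mode, with $q\ne0$ and $\Re z>0$. Then $k\ne0$, because $\cG=L^\pm\le0$ for $k=0$. Pair the
equation with the conjugate of $q-\chi(q,\sm)\sm$. Since $B$ is accretive, we get
$\cQ_\iota(q)\le0$. By (\ref{good}) and (\ref{coer}), $\iota\in\cI$ and
$(q,\psi_\iota)\ne0$. Now (\ref{eig}) gives $z=\lambda_\iota$.
\end{proof}

\noindent{\bf Remark 5.1}: {\it When $\beta\hat U(k)>1$ the growing mode has $g_1=-g_2$, as
one expects of segregation. The arXiv version of \cite{EGM} writes it with $g_1=g_2$, but in
that sector $\chi=-\beta\hat U(k)$.}

\section{Nonlinear Instability: Escape Time.}

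Let $\lambda=\max_\cI\lambda_\iota$. For a periodic solution, define
\[
a_\iota=(q_\iota,\psi_\iota)\quad(\iota\in\cI),\qquad
\cQ(g)=\|g\|_{L^2}^2+2\beta\int u_1\,U*u_2\,dx=\sum_\iota\cQ_\iota(q_\iota),
\]
where the last sum runs over all modes.

\begin{lemma}\label{ode}
Let $g$ be a regular periodic solution with $m\le\e_0$ and $\int u_i(0)\,dx=0$ for $i=1,2$.
Then
\[
|a_\iota'-\lambda_\iota a_\iota|\le Cm(t)^2,\qquad\frac d{dt}\cQ(g)\le Cm(t)^3,\qquad
c\|g\|_{L^2}^2\le\cQ(g)+C\sum_\cI|a_\iota|^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{conv}) and $\jx/w\in L^2(\R^3)$, we have
$\|N_i\|_{L^2}+\|E_ig_i\|_{L^2}\le Cm(t)^2$. Pair the equation for $q_\iota$ with
$\psi_\iota$, move $\pt_v$ onto $\psi_\iota$ and use (\ref{eig}). This gives the first
inequality.

Multiply (\ref{hom}) by $2g_i$, integrate and sum over $i$. The terms $v\pt_xg_i$ and
$\pt_v(E_ig_i)$ drop out, and $L^\pm\le0$. Hence
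\[
\frac d{dt}\|g\|_{L^2}^2\le2\beta\sum_i\int E_ij_i\,dx+Cm(t)^3 .
\]
The second inequality follows from (\ref{pot}), which also holds over a period.

The masses are conserved, so $(q_\iota,\sm)=0$ for $k=0$. The third inequality is then the
sum over all modes of (\ref{good}) and (\ref{coer}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
Choose $\iota_*=(k_*,\pm)\in\cI$ with $\lambda_{\iota_*}=\lambda$. According as its sign is
$+$ or $-$, take
\[
g_1(0)=g_2(0)=A\delta\cos(k_*x)\sm\qquad\text{or}\qquad
g_1(0)=-g_2(0)=A\delta\sin(k_*x)\sm .
\]
Since $(\psi_{\iota_*},\sm)\ne0$, we can fix $A$ so that $|a_{\iota_*}(0)|=2\delta$. These
data satisfy (\ref{symm}), have zero masses and are of size $C\delta$. Moreover $f(0)\ge0$
for small $\delta$.

Let $K\ge1$ and $\theta\le\min\{K^{-3},\e_0/(2K)\}$. Put $d(t)=\delta e^{\lambda t}$, so that
$d(t)\le\theta$ for $t\le T^\delta$. Suppose that a regular solution exists on $[0,T]$, with
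$T\le T^\delta$, and that $m(t)\le2Kd(t)$ there. Integrating the inequalities of Lemma
\ref{ode}, we obtain
\begin{equation}\label{amp}
|a_\iota(t)-e^{\lambda_\iota t}a_\iota(0)|\le CK^2d(t)^2,\qquad
\cQ(g(t))\le C\delta^2+CK^3d(t)^3 .
\end{equation}
As $K^3d(t)\le1$, the third inequality of that lemma gives $\|g(t)\|_{L^2}\le Cd(t)$, with
$C$ independent of $K$ and $\theta$. For periodic functions
$\cN[g]\le C\sup_s\|g(s)\|_{L^2}$. So Lemma \ref{bound} yields $m(t)\le C_1d(t)$, again with
$C_1$ independent of $K$ and $\theta$.

Fix $K\ge\max\{C_1,1\}$, large enough that also $m(0)\le K\delta$. We have shown that the
bound $m\le2Kd$ on $[0,T]$ improves to $m\le Kd$. By Lemma \ref{cauchy}, the solution then
extends for a further time $\tau$ with $m\le2Kd$. By induction it reaches $T^\delta$, and
(\ref{amp}) holds there. After decreasing $\theta$ if necessary,
\[
\|g(T^\delta)\|_{L^2}\ge|a_{\iota_*}(T^\delta)|\ge2\theta-CK^2\theta^2\ge\theta .
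\]
Finally, $\|wg(t)\|_\infty\ge c\|g(t)\|_{L^2}$ for all $t$ because $1/w\in L^2(\R^3)$, and
$\lambda$ is the eigenvalue of largest real part by Theorem \ref{lin}.
\end{proof}

\end{document}
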